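\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\qedmark}{\unskip\nobreak\hfill\ensuremath{\blacksquare}}
\newcommand{\pf}{\par\emph{Proof---}\ignorespaces}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Optimal extrapolation of learned dynamics\\ across bifurcations from noisy transients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Reservoir computers trained on transients that decay to a fixed point can predict dynamics beyond a bifurcation. The existing error bound for combining their readouts assumes accuracy over a whole region, most of which the data never visit. For analytic systems, we derive this accuracy from one finite, noisy transient per training parameter. In dimension $d$ and at noise level $\delta$, ridge regression learns the target map with error at most $\exp[-(c+o(1))(\log 1/\delta)^{1/(d+1)}]$, where $c$ is determined by the multipliers and a pluricomplex Green function. No method can improve the exponent or the constant. We deduce bounds on conjugacy residuals at unseen parameters and exact conjugacy on hyperbolic sets, and we verify the hypotheses for the Lorenz system.
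\end{abstract}

\section{Introduction}
A model learned from data is often needed in a regime where no data were taken. The difficulty is greatest when a bifurcation separates the two regimes. The observed motion may simply decay to a steady state, while the motion to be predicted is chaotic. This paper determines how much such a decay reveals about the dynamics on the other side.

In reservoir computing (RC), a fixed recurrent system is driven by the data and a linear readout is fitted to its states. Kim \emph{et al.}~\cite{Kim} found numerically that a reservoir with a control input, trained on decaying Lorenz transients, reproduces the transition to chaos. Generalized synchronization (GS) explains how a reservoir can carry a conjugate copy of its target~\cite{Hart,Hara}.

Using GS, Chen and Inubushi~\cite{CI} proposed mixing two readouts trained at $\mu_a$ and $\mu_b=\mu_a+h$, with coefficients $1-\theta$ and $\theta$. They bounded the readout error at $\mu_a+\theta h$ by
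\begin{equation}
 |1-\theta|\varepsilon_a+|\theta|\varepsilon_b+\tfrac{C}{2}h^2|\theta(\theta-1)|,
 \label{eq:CI}
\end{equation}
and the conjugacy residual by a multiple of this quantity. Here $C$ is the curvature of a family of ideal readouts, and $\varepsilon_a,\varepsilon_b$ are \emph{uniform} errors over a common reservoir region. As they point out, a good fit to the data does not make these errors small. They suggest that the identity theorem for analytic functions may be responsible for extrapolation, and leave its relevance to finite data as a conjecture.

Here, we prove a sharp quantitative identity theorem for one finite transient (Proposition~\ref{prop:id}). For leaky reservoirs with analytic features, it replaces the assumed quantities $\varepsilon_a,\varepsilon_b$ by explicit functions of the measurement noise, and these are optimal among all methods (Theorem~\ref{thm:main}). We then obtain exact conjugacy on hyperbolic sets, remove the curvature term by using more readouts, and give a version for any reservoir with analytic GS maps. Appendix~E compares these results with earlier work.

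\section{Synchronization and admissible transients}
Let $J$ be a compact parameter interval. Let $\Omega\subset\mathbb C^d$ be bounded, convex, open and invariant under complex conjugation. Write $\HH$ for the Bergman space of holomorphic functions on $\Omega$ with $\norm{u}_\HH^2=\int_\Omega|u|^2<\infty$, and $\norm{u}_S$ for the supremum on a compact set $S\subset\Omega$. By the mean-value and Cauchy inequalities, $u$ and each of its derivatives are bounded on $S$ by a constant times $\norm{u}_\HH$. We call $u$ \emph{real} if it is real at real points. The targets are real maps $f_\mu\in\HH^d$ that are $C^m$ in $\mu\in J$. We fix a compact convex set $K\subset\Omega\cap\R^d$, with nonempty interior in $\R^d$, containing the dynamics of interest.

A reservoir is a map $F(x,r)$ with $r\in\R^{d_r}$. A GS map on an invariant set $M_\mu\subset K$ satisfies $s_\mu(f_\mu(x))=F(x,s_\mu(x))$. A readout $W$ defines the autonomous map $\widehat G(r)=F(Wr,r)$. If $L_x$ is a Lipschitz constant of $F$ in its input, the conjugacy residual satisfies
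\begin{equation}
 \bigl\|\widehat G(s_\mu(x))-s_\mu(f_\mu(x))\bigr\|\le L_x\norm{Ws_\mu(x)-x},
 \label{eq:res}
\end{equation}
as in Ref.~\cite{CI}.

Consider a transient $x_{n+1}=f(x_n)$ in $K$ that converges to a fixed point $x^*$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $Df(x^*)$, and write $\lambda^k=\prod_j\lambda_j^{k_j}$ for $k\in\mathbb Z^d$. The transient is \emph{admissible} if two conditions hold.
\begin{enumerate}
\item[(i)] $0<|\lambda_j|<1$, and there are $c_0,p>0$ with $|\lambda^k-1|\ge c_0|k|^{-p}$ for all $k\ne0$.
\item[(ii)] For large $n$, none of the linearizing coordinates of $x_n$ is zero.
\end{enumerate}
Condition (i) makes the eigenvalues distinct and nonresonant. Poincar\'e's theorem~\cite{Arnold} then gives holomorphic coordinates near $x^*$ in which $f$ is linear and diagonal; these are the coordinates in (ii). Rescaling them, we find $n_0$ and an injective holomorphic map $\Psi$, from a neighborhood of $\{|z_j|\le2\}$ into $\Omega$, such that
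\begin{equation}
 \Psi(0)=x^*,\qquad x_{n_0+k}=\Psi(\lambda_1^k,\dots,\lambda_d^k),\quad k\ge0.
 \label{eq:chart}
\end{equation}

Two quantities govern the error. With $a_j=-\log|\lambda_j|$, the first is
\begin{equation}
 t=t(\delta):=\bigl[(d+1)(d-1)!\,a_1\cdots a_d\,L\bigr]^{1/(d+1)},\qquad L:=\log(1/\delta).
 \label{eq:t}
\end{equation}
The second is a weighted Green function of $\Omega$ with pole at $x^*$ (cf.~\cite{Rash}). Put $\psi(z)=\max_j a_j^{-1}\log|z_j|$, let $\mathbb D^d$ be the unit polydisc, and define
\begin{equation}
 g:=\sup\{v\text{ plurisubharmonic on }\Omega:\ v\le0,\ v\circ\Psi\le\psi\text{ on }\mathbb D^d\}.
 \label{eq:g}
\end{equation}
The upper semicontinuous regularization of $g$ obeys the same constraints, so $g$ itself belongs to this family. So does $(\min_j a_j)^{-1}\log(\norm{x-x^*}/C)$ for large $C$. With the maximum principle, this gives $-\infty<g<0$ away from $x^*$.

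\section{Derivation of the error bound}
We estimate a function from its values on a transient (Step 1), apply the estimate to a trained readout (Step 2), and combine the readouts (Step 3). Throughout, $o(1)$ refers to $\delta\to0$, and $c,C$ are positive constants independent of $\delta$.

\subsection{\underline{Step 1}: An identity theorem for one finite transient}
\begin{proposition}[Sharp stability]\label{prop:id}
Let $(x_n)$ be admissible.

\textup{(a)} Let $S\subset\Omega$ be compact and different from $\{x^*\}$. If $\norm{u}_\HH\le1$ and $|u(x_n)|\le\delta$ for $0\le n<L$, then
\begin{equation}
 \norm{u}_S\le\exp\bigl[(\max\nolimits_S g+o(1))\,t\bigr],
\end{equation}
where $o(1)$ does not depend on $u$.

\textup{(b)} Let $x\in\Omega$ be real and different from $x^*$ and from every $x_n$. There are real functions $u=u_\delta$ with
\begin{equation}
 \norm{u}_\HH\le1,\qquad \sum_{n\ge0}|u(x_n)|\le\delta,\qquad |u(x)|\ge\exp\bigl[(g(x)-o(1))\,t\bigr].
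\end{equation}
They can be chosen to satisfy $u(x^*)=0$ and $Du(x^*)=0$, and to vanish on any prescribed finite part of the transient.
\end{proposition}
The proofs are in Appendices~A and~B. Part (a) uses only the first $O(L^{d/(d+1)})$ samples. By (b), recording the transient forever would not improve the rate. Multiplying $\delta$ by a constant or by a power of $L$ changes $t$ only by a factor $1+o(1)$.

\subsection{\underline{Step 2}: Readouts trained on a transient}
Consider the leaky reservoir
\begin{equation}
 F(x,r)=\kappa r+\phi(x),\qquad 0\le\kappa<1,
 \label{eq:F}
\end{equation}
with real features $\phi\in\HH^{d_r}$, for example $\phi(x)=\tanh(Bx+b)$. Let $P$ be the orthogonal projection of $\HH$ onto their span. Fix a compact convex neighborhood $K_0$ of $K$ in $\Omega\cap\R^d$, and set
\begin{equation}
 \eta:=\sup\{\norm{u-Pu}_{K_0}:\norm{u}_\HH\le1\}.
\end{equation}
We require $\eta\le\delta$. This is a condition on the reservoir alone. Random $\tanh$ features of bounded gain satisfy it almost surely once $d_r$ is large enough (Appendix~C).

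The data are real vectors $y_n$ with $\norm{y_n-x_n}\le\delta$ for $0\le n\le T:=\lceil L\rceil$. We drive the reservoir by $r_{n+1}=F(y_n,r_n)$ and choose $W$ to minimize
\begin{equation}
 \frac1T\sum_{n<T}\norm{W(r_{n+1}-\kappa r_n)-(y_{n+1}-\kappa y_n)}^2+\delta^2\norm{W\phi}_\HH^2.
 \label{eq:ridge}
\end{equation}
For $\kappa=0$ the first term is the usual least-squares loss. The second is the ordinary ridge penalty after the features have been orthonormalized in $\HH$. The procedure needs no knowledge of $x^*$ or of the multipliers.

Put $\widehat f:=\kappa\,\id+W\phi$. Then $W\widehat G=\widehat f\circ W$, so the autonomous outputs form an orbit of $\widehat f$. Two reservoir states with the same output approach each other at the rate $\kappa^n$. The closed loop therefore has no instabilities other than those of $\widehat f$.

\begin{proposition}[Uniform error of a trained readout]\label{prop:train}
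For an admissible transient and $S$ as in Proposition~\ref{prop:id},
\begin{equation}
 \|\widehat f-f\|_S\le\exp\bigl[(\max\nolimits_S g+o(1))\,t\bigr].
\end{equation}
The term $o(1)$ depends neither on the noise realization nor on the reservoir, provided that $\eta\le\delta$.
\end{proposition}
\pf
For small $\delta$ all $y_n$ lie in $K_0$, and $\norm{f(y_n)-y_{n+1}}\le C\delta$. The $n$th summand in Eq.~\eqref{eq:ridge} equals $\|\widehat f(y_n)-y_{n+1}\|^2$. The projection $P$ preserves real functions, so $P(f-\kappa\,\id)=W^\circ\phi$ for a real matrix $W^\circ$. Since $\eta\le\delta$ and $\norm{P}\le1$, the objective at $W^\circ$ is at most $C\delta^2$. The minimizer thus satisfies
\[
 \norm{W\phi}_\HH\le C,\qquad \|\widehat f(y_n)-y_{n+1}\|\le C\sqrt T\delta.
\]
Hence $e=\widehat f-f$ has bounded $\HH$-norm and a bounded Lipschitz constant on $K_0$. It follows that $\norm{e(x_n)}\le C\sqrt T\delta$ for $n<T$. Apply Proposition~\ref{prop:id}(a) to the components of $e/C$.\qedmark

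\subsection{\underline{Step 3}: The combined readout and its optimality}
Take distinct $\mu_1,\dots,\mu_m\in J$, each with one admissible transient. Denote the associated quantities by $t_i$ and $g_i$, and the readouts trained on the same reservoir by $W_{\mu_i}$. With the Lagrange polynomials $\ell_i(\mu)=\prod_{j\ne i}(\mu-\mu_j)/(\mu_i-\mu_j)$, set
\begin{equation}
 W_\mu:=\sum_i\ell_i(\mu)W_{\mu_i},\qquad
 \widehat G_\mu(r):=F(W_\mu r,r),\qquad
 \widehat f_\mu:=\kappa\,\id+W_\mu\phi.
 \label{eq:comb}
\end{equation}
For $m=2$ this is the weight formula of Ref.~\cite{CI}.

\begin{theorem}[Optimal extrapolation error]\label{thm:main}
\textup{(a)} Let $S\subset\Omega$ be compact and not reduced to one of the fixed points. Put $\gamma_i=-\max_Sg_i>0$ and $C_m=\sup_{\mu\in J}\norm{\partial_\mu^mf_\mu}_S$. For every $\mu\in J$,
\begin{equation}
 \|\widehat f_\mu-f_\mu\|_S\le
 \sum_{i=1}^m|\ell_i(\mu)|\,e^{-(\gamma_i-o(1))t_i}+\frac{C_m}{m!}\prod_{i=1}^m|\mu-\mu_i|=:E_S(\mu).
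 \label{eq:main}
\end{equation}

\textup{(b)} Fix $i$, $\epsilon>0$, and a real point $x\in\Omega$ outside the closure of the $i$th transient. For small $\delta$ there is a second family $\widetilde f_\mu$ with $\sup_\mu\|\widetilde f_\mu-f_\mu\|_\HH\le\epsilon$ and the same $m$th derivative in $\mu$, which has the following properties. At each training parameter it has the same fixed point and multipliers, and its transient from the same initial state satisfies $\sum_{n\ge0}\norm{\widetilde x_n-x_n}\le\delta$. Nevertheless,
\begin{equation}
 \|\widetilde f_\mu(x)-f_\mu(x)\|\ge|\ell_i(\mu)|\,e^{(g_i(x)-o(1))t_i},\qquad \mu\in J.
 \label{eq:lower}
\end{equation}
\end{theorem}
\pf
(a) Since $\sum_i\ell_i=1$,
\[
 \widehat f_\mu-f_\mu=\sum_i\ell_i(\mu)(\widehat f_{\mu_i}-f_{\mu_i})+\Bigl(\sum_i\ell_i(\mu)f_{\mu_i}-f_\mu\Bigr).
\]
Use Proposition~\ref{prop:train} for the first sum and the Lagrange remainder for the second.

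(b) Put $\widetilde f_\mu=f_\mu+c\,\ell_i(\mu)u\,e_1$, where $e_1$ is a coordinate vector, $c$ is small and fixed, and $u$ comes from Proposition~\ref{prop:id}(b) for the $i$th transient. This gives Eq.~\eqref{eq:lower} and leaves the maps at the other training parameters unchanged.

The function $u$ vanishes to second order at $x^*$, and its second derivatives are bounded near $x^*$ independently of $\delta$. In an adapted norm there is therefore a fixed ball $U$ about $x^*$ on which $f_{\mu_i}$ and $\widetilde f_{\mu_i}$ contract by a fixed factor $\varrho<1$. Choose $u$ to vanish on the transient until it enters $U$. The two transients agree up to that time and then stay in $U$, where
\[
 \norm{\widetilde x_{n+1}-x_{n+1}}\le\varrho\norm{\widetilde x_n-x_n}+Cc\,|u(x_n)|.
\]
Summing over $n$ and decreasing $c$ proves the claim.\qedmark

The two families in (b) can produce identical data. Any method therefore errs on one of them by at least half the right side of Eq.~\eqref{eq:lower}. With $S=\{x\}$, this matches the $i$th term of Eq.~\eqref{eq:main}, including the constant in the exponent. The last term is also necessary given only a bound on $\partial_\mu^mf_\mu$, since adding a constant vector times $\prod_i(\mu-\mu_i)$ does not change the data.

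For $m=2$, Eq.~\eqref{eq:main} has the form of Eq.~\eqref{eq:CI}, with the uniform errors now derived from the data. The curvature is that of the target itself, and it vanishes when $f_\mu$ is affine in $\mu$.

\begin{corollary}[Conjugacy]\label{cor:conj}
Let $f_\mu$ map a compact set $M_\mu\subset K$ homeomorphically onto itself.

\textup{(a)} There is a GS map on $M_\mu$ for which the conjugacy residual of $\widehat G_\mu$ is at most $L_xE_K(\mu)/(1-\kappa)$.

\textup{(b)} Suppose that $M_\mu$ is a hyperbolic set, and let $S$ be a compact neighborhood of it in $\Omega$. If $E_S(\mu)$ is below a threshold depending only on $f_\mu$, $M_\mu$ and $S$, there is a continuous injection $\sigma:M_\mu\to\R^{d_r}$ with $\widehat G_\mu\circ\sigma=\sigma\circ f_\mu$.
\end{corollary}
\pf
(a) The series $s_\mu=\sum_{j\ge1}\kappa^{j-1}\phi\circ f_\mu^{-j}$ defines a GS map. Substituting $W_\mu\phi=(\widehat f_\mu-f_\mu)+(f_\mu-\kappa\,\id)$ and telescoping gives
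\begin{equation}
 W_\mu s_\mu-\id=\sum_{j\ge1}\kappa^{j-1}(\widehat f_\mu-f_\mu)\circ f_\mu^{-j}.
 \label{eq:tele}
\end{equation}
Now use Eqs.~\eqref{eq:res} and~\eqref{eq:main}.

(b) By Cauchy's estimate, $\widehat f_\mu$ is $C^1$-close to $f_\mu$ near $M_\mu$. Hyperbolic sets persist under $C^1$-small perturbations~\cite[Thm.~18.2.1]{KH}, so there is a homeomorphism $\chi:M_\mu\to\widehat M$ with $\chi\circ f_\mu=\widehat f_\mu\circ\chi$. Define $\widehat s$ on $\widehat M$ by the series above, with $\widehat f_\mu$ in place of $f_\mu$. Equation~\eqref{eq:tele} becomes $W_\mu\widehat s=\id$. Thus $\widehat s$ is injective and $\widehat G_\mu\circ\widehat s=\widehat s\circ\widehat f_\mu$. Take $\sigma=\widehat s\circ\chi$.\qedmark

For $\tanh$ features, with the maximum norm on reservoir space, $L_x$ is at most the largest Euclidean norm of a row of $B$. It therefore stays bounded as $d_r$ grows.

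\begin{corollary}[Removal of the curvature term]\label{cor:many}
Suppose that $C_m\le C\,m!\,R^{-m}$ for all $m$, with $R>|J|$. Suppose also that the parameters possessing an admissible transient include a set of positive measure. For small $\delta$, one can choose $m=O(L^{1/(d+1)})$ training parameters in this set so that
\begin{equation}
 \sup_{\mu\in J}\|\widehat f_\mu-f_\mu\|_S\le\exp\bigl(-cL^{1/(d+1)}\bigr).
\end{equation}
\end{corollary}
The proof is in Appendix~D. The training parameters may all lie in an arbitrarily short interval before the bifurcation.

The last corollary does not require the special form~\eqref{eq:F} or the penalty in Eq.~\eqref{eq:ridge}.

\begin{corollary}[General reservoirs]\label{cor:gen}
Let $F$ be any reservoir whose GS maps extend to a $C^m$ family $s_\mu\in\HH^{d_r}$. Let $W_{\mu_i}$ be any readouts, and put $e_i=W_{\mu_i}s_{\mu_i}-\id$. Suppose that $\norm{e_i}_\HH\le M$, and that the training errors $\norm{e_i(x_n)}$ on the $i$th transient are at most $M\delta$ for $n<L$. Then, with $\gamma_i=-\max_Kg_i$,
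\begin{equation}
 \norm{W_\mu s_\mu-\id}_K\le M\sum_i|\ell_i(\mu)|\,e^{-(\gamma_i-o(1))t_i}
 +\frac{\sup_{\nu\in J}\norm{\partial_\nu^m(W_\nu s_\nu)}_K}{m!}\prod_i|\mu-\mu_i|,
\end{equation}
where $o(1)$ does not depend on the reservoir. The conjugacy residual is at most $L_x$ times this bound.
\end{corollary}
\pf
The function $\mu\mapsto W_\mu s_\mu-\id$ takes the value $e_i$ at $\mu_i$. Apply the Lagrange remainder to it, Proposition~\ref{prop:id}(a) to $e_i/M$, and then Eq.~\eqref{eq:res}.\qedmark

\section{Analytical illustrations}
We check the hypotheses for the target systems of Refs.~\cite{Kim,CI}.

\subsection{Lorenz equations}
Let $f_\rho$ be the time-$\tau$ map of $\dot X=10(Y-X)$, $\dot Y=\rho X-Y-XZ$, $\dot Z=XY-\frac83Z$, and take $J=[22,28]$. Choose a real ball $K$ containing the attractors and the training transients, and a complex ball $\Omega\supset K$. For small $\tau$, Picard iteration shows that $f_\rho(x)$ is holomorphic and bounded on $\Omega\times\{|\rho-25|<11\}$. Cauchy's estimate gives the derivative condition of Corollary~\ref{cor:many} with $R=7$.

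At either nonzero equilibrium the multipliers are $e^{\tau s/3}$, where $s$ is a root of
\[
 D(s)=s^3+41s^2+24(\rho+10)s+1440(\rho-1).
\]
For $23\le\rho\le24$ we have $D'>0$ on $\R$, and
\[
 D(-41)=456\rho-11280<0<480\rho-9440=D(-40).
\]
There is thus one real root $s_1\in(-41,-40)$ and a pair $\xi\pm i\omega$ with $\xi=-(41+s_1)/2<0$. Moreover,
\[
 \lambda^k=\exp\Bigl(\tfrac\tau3\bigl[k_1s_1+(k_2+k_3)\xi+i(k_2-k_3)\omega\bigr]\Bigr).
\]
Condition (i) holds if $s_1/\xi$ and $\tau\omega/\pi$ are Diophantine, that is, neither rational nor Liouville. Indeed, the first number controls $|\lambda^k|-1$ unless $k_1=k_2+k_3=0$, and in that case the second controls the argument.

At $\rho=23$ and $24$, the polynomial $D$ is monic with integer coefficients, and $s_1$ is not an integer. Hence $s_1/\xi=-2s_1/(41+s_1)$ is an algebraic irrational, and it is Diophantine by Liouville's theorem. The number $\tau\omega/\pi$ is Diophantine for almost every $\tau$. Condition (ii) excludes only a null set of initial states in the basin.

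Theorem~\ref{thm:main} therefore applies at the two training parameters of Ref.~\cite{CI}, for almost every small $\tau$, with $t=(8a_1a_2a_3L)^{1/4}$. Since $s_1$ is a nonconstant analytic function of $\rho$, the ratio $s_1/\xi$ is also Diophantine for almost every $\rho\in[23,24]$. By Fubini's theorem, Corollary~\ref{cor:many} applies for almost every small $\tau$. Decaying transients with $23\le\rho\le24$ then yield the map and a small conjugacy residual at $\rho=28$, with errors at most $\exp(-cL^{1/4})$. The Lorenz attractor is not a hyperbolic set, so we claim no exact conjugacy on it.

\subsection{Scalar normal forms}
For $d=1$, a transient is admissible whenever $0<|\lambda|<1$ and it never lands on $x^*$. The Euler maps $x+\tau(\rho+x^2)$ and $x+\tau(\rho x-x^3)$ are affine in $\rho$. Two readouts thus suffice for the error to tend to zero on all of $J$. For the pitchfork, take $\Omega=\{|x|<R\}$ and train at a value $\rho<0$ with $\lambda=1+\tau\rho\in(0,1)$. The Schwarz lemma gives $g=a^{-1}\log(|x|/R)$, where $a=-\log\lambda$. The optimal error at a point off the closure of the transient is
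\[
 (|x|/R)^{(1+o(1))\sqrt{2L/a}}.
\]

\section{Conclusion and discussion}
One admissible transient per training parameter suffices to extrapolate analytic dynamics across a bifurcation, and ridge regression attains the best possible asymptotic error. This gives a finite-data form of the link to the identity theorem proposed in Ref.~\cite{CI}.

The optimal rate is slower than every power of $\delta$. Analyticity alone therefore cannot guarantee high accuracy at moderate noise, and a faster guarantee must use further structure of the target or richer data. Our optimality statement concerns a fixed number of parameters with one transient each. We do not claim that Corollary~\ref{cor:many} is optimal.

\subsection{The identity theorem and reservoirs with long memory}
Theorem~\ref{thm:main} concerns the reservoirs~\eqref{eq:F}, and Corollary~\ref{cor:gen} assumes analytic GS maps. A generic echo state network is covered by neither. Some restriction is needed, because memory can imitate nonlinearity along a transient.

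To see this, take the pitchfork map above with a small $x_0>0$, so that $0<x_{n+1}\le\lambda x_n$. Put $X(z)=\sum_nx_nz^n$. Then
\[
 (1-\lambda z)X(z)=x_0-\sum_{n\ge1}(\lambda x_{n-1}-x_n)z^n .
\]
The last series has nonnegative coefficients and is at most $x_0$ at $z=1/\lambda$. Hence $X\ne0$ for $|z|<1/\lambda$, which is the classical Enestr\"om--Kakeya argument. The function $(X(z)-x_0)/(zX(z))=\sum_jH_jz^j$ is holomorphic in that disc, and $x_{n+1}=\sum_{j\le n}H_jx_{n-j}$.

For $\lambda<q<1$, start the contracting reservoir $F(x,r)=(x,qr^{(1)},\dots,qr^{(d_r-1)})$ at zero. The readout $(H_jq^{-j})_{0\le j<d_r}$ fits the first $d_r$ samples exactly, and its norm is bounded independently of $d_r$. Yet every combination of such readouts gives a linear autonomous system, which cannot have the isolated fixed points $\pm\sqrt\rho$ that appear for $\rho>0$. Thus the training error and the weight norm alone cannot certify extrapolation for all contracting reservoirs.

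\section*{Appendix}
\subsection*{A. Proof of Proposition~\ref{prop:id}(a)}
For a multi-index $\alpha\in\mathbb N_0^d$, define $w(\alpha)=\sum_ja_j\alpha_j$ and $\zeta_\alpha=\lambda^\alpha$, so that $|\zeta_\alpha|=e^{-w(\alpha)}$. Let $\Gamma(s)=\{\alpha:w(\alpha)\le s\}$. Comparison with the volume of a simplex, followed by partial summation, gives
\[
 \#\Gamma(s)=\frac{s^d}{d!\,a_1\cdots a_d}+O(s^{d-1}),\qquad
 \sum_{\alpha\in\Gamma(s)}w(\alpha)=\frac{s^{d+1}}{(d+1)(d-1)!\,a_1\cdots a_d}+O(s^d).
\]
By Eq.~\eqref{eq:t}, for fixed $\vartheta>0$,
\begin{equation}
 \prod_{\alpha\in\Gamma(\vartheta t)}|\zeta_\alpha|=\exp\bigl[-\vartheta^{d+1}L+O(t^d)\bigr].
 \label{eq:count}
\end{equation}
Condition (i) shows that distinct indices of weight $O(t)$ satisfy
\begin{equation}
 |\zeta_\alpha-\zeta_\beta|\ge t^{-C}\max(|\zeta_\alpha|,|\zeta_\beta|).
 \label{eq:sep}
\end{equation}
Write $\norm{\cdot}_1$ for the sum of the absolute values of the Taylor coefficients at $0$. For $u\circ\Psi=\sum_\alpha c_\alpha z^\alpha$, Cauchy's estimate on $\{|z_j|\le2\}$ and Eq.~\eqref{eq:chart} give
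\begin{equation}
 \norm{u\circ\Psi}_1\le C\norm{u}_\HH,\qquad u(x_{n_0+k})=\sum_\alpha c_\alpha\zeta_\alpha^k.
 \label{eq:series}
\end{equation}
For a finite index set $\Gamma$ with $N$ elements, we use the polynomials
\begin{equation}
 p_\beta(\zeta)=\prod_{\nu\in\Gamma\setminus\{\beta\}}\frac{\zeta-\zeta_\nu}{\zeta_\beta-\zeta_\nu},\qquad\beta\in\Gamma.
 \label{eq:p}
\end{equation}

\emph{The coefficients of low weight are small.}
Fix $0<\epsilon\le1/4$ and take $\Gamma=\Gamma((1-\epsilon)t)$. Then $N=O(t^d)$, so $n_0+N<L$ for small $\delta$. Let $w(\beta)\le(1-2\epsilon)t$, and write $p_\beta(\zeta)=\sum_{k<N}\pi_k\zeta^k$. Equation~\eqref{eq:series} gives
\begin{equation}
 c_\beta=\sum_{k<N}\pi_k\,u(x_{n_0+k})-\sum_{\alpha\notin\Gamma}c_\alpha\,p_\beta(\zeta_\alpha).
 \label{eq:prony}
\end{equation}
By Eqs.~\eqref{eq:count} and~\eqref{eq:sep},
\[
 \sum_k|\pi_k|\le\prod_{\nu\in\Gamma}\frac{2t^C}{|\zeta_\nu|}=\exp\bigl[(1-\epsilon)^{d+1}L+O(t^d\log t)\bigr].
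\]
Since $\delta=e^{-L}$, the first sum in Eq.~\eqref{eq:prony} is at most $e^{-ct^{d+1}}$.

For $\alpha\notin\Gamma$ we have $|\zeta_\alpha|\le|\zeta_\nu|$ for all $\nu\in\Gamma$. Each factor of $p_\beta(\zeta_\alpha)$ is then at most $2t^C\min(1,|\zeta_\nu/\zeta_\beta|)$ in modulus. At least $ct^d$ indices $\nu\in\Gamma$ have $w(\nu)>(1-3\epsilon/2)t$, and for these $|\zeta_\nu/\zeta_\beta|\le e^{-\epsilon t/2}$. So the second sum is also at most $e^{-ct^{d+1}}$.

On $\mathbb D^d$ we have $|z^\alpha|\le e^{w(\alpha)\psi(z)}$. Splitting the series at weight $(1-2\epsilon)t$ gives
\begin{equation}
 |u(\Psi(z))|\le e^{-ct^{d+1}}+Ce^{(1-2\epsilon)t\psi(z)},\qquad z\in\mathbb D^d.
 \label{eq:local}
\end{equation}

\emph{Propagation to $S$.}
Take any $\delta_l\to0$ and any functions $u_l$ satisfying the hypotheses. The plurisubharmonic functions $v_l=t(\delta_l)^{-1}\log|u_l|$ are at most $o(1)$ on each compact subset of $\Omega$. The upper semicontinuous regularization $v$ of $\limsup_lv_l$ is therefore nonpositive, and it is plurisubharmonic or identically $-\infty$~\cite{Klimek}. Equation~\eqref{eq:local} holds for every small $\epsilon$, so $v\circ\Psi\le\psi$ on $\mathbb D^d$. Hence $v\le g$.

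Hartogs' lemma~\cite{Klimek} states that a constant upper bound on the pointwise $\limsup$ of such a sequence holds asymptotically uniformly on compact sets. Apply it on the open sets $\{g<\max_Sg+\epsilon\}$, which contain $S$. This gives $\limsup_l\max_Sv_l\le\max_Sg$. The sequences were arbitrary, so (a) follows.\qedmark

\subsection*{B. Proof of Proposition~\ref{prop:id}(b)}
Fix $0<\epsilon<1$ and put $t_*=(1+(4d+2)\epsilon)t$. We start from a function that is as large as possible at $x$ and has no terms of weight below $t_*$. We then cancel its values on the transient with a negligible correction.

\emph{1. The initial function.}
We use the one-point Ohsawa--Takegoshi theorem~\cite{OT,Demailly}. On a bounded pseudoconvex domain, for any plurisubharmonic $\varphi$ with $\varphi(x)>-\infty$, it gives a holomorphic $u_0$ with $\int|u_0|^2e^{-2\varphi}\le1$ and $|u_0(x)|\ge ce^{\varphi(x)}$, where $c$ depends only on the domain. Take $\varphi=(t_*+\sum_ja_j)g$. Then
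\begin{equation}
 \norm{u_0}_\HH\le1,\qquad|u_0(x)|\ge ce^{t_*g(x)}.
 \label{eq:u0}
\end{equation}
On the polydisc $\{\psi<-s\}$ with $s>0$, we have $g\circ\Psi\le-s$. The integral of $|u_0\circ\Psi|^2$ over it is thus at most $Ce^{-2s(t_*+\sum a_j)}$. The monomials are orthogonal there, and the integral of $|z^\alpha|^2$ is a constant times $e^{-2s(w(\alpha)+\sum a_j)}$. Letting $s\to\infty$ shows that $u_0\circ\Psi$ belongs to the Banach space
\[
 \mathcal I:=\Bigl\{b=\sum_{w(\alpha)\ge t_*}b_\alpha z^\alpha:\ \norm{b}_1<\infty\Bigr\}.
\]

\emph{2. Interpolation with bounded coefficients.}
Let $\Gamma_0=\Gamma((1+\epsilon)t)$. For $1\le j\le2d$, choose a layer $\Gamma_j$ of $\lceil t^{d-j/2}\rceil$ indices with
\[
 1+2j\epsilon<w(\alpha)/t\le1+(2j+1)\epsilon.
\]
This is possible because that shell contains at least $ct^d$ indices. Use $\Gamma=\bigcup_{j=0}^{2d}\Gamma_j$ in Eq.~\eqref{eq:p}. The weights of different layers differ by at least $\epsilon t$, and all are at most $t_*-\epsilon t$.

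Let $|\zeta|\le e^{-t_*}$ and $\beta\in\Gamma_j$. The factor of $p_\beta(\zeta)$ indexed by $\nu$ has modulus at most
\begin{itemize}
\item $(1+e^{-\epsilon t})/(1-e^{-\epsilon t})$, if $\nu$ is in an earlier layer;
\item $2t^C$, by Eq.~\eqref{eq:sep}, if $\nu$ is in the same layer;
\item $4e^{-\epsilon t}$, if $\nu$ is in a later layer.
\end{itemize}
For large $t$, the product of the factors of the first kind is at most $2$. For $j<2d$ we have $\#\Gamma_j\le Ct^{1/2}\#\Gamma_{j+1}$, so the product of the others is at most $1$. For $j=2d$ there are no others, since $\#\Gamma_{2d}=1$. Therefore $|p_\beta(\zeta)|\le2$.

Newton's remainder formula gives, for all $k\ge0$,
\[
 \zeta^k-\sum_{\beta\in\Gamma}p_\beta(\zeta)\zeta_\beta^k=h_{k-N}\prod_{\beta\in\Gamma}(\zeta-\zeta_\beta).
\]
Here $h_l$ is the complete homogeneous symmetric polynomial of degree $l$ in $\zeta$ and the $\zeta_\beta$, and $h_l=0$ for $l<0$. As $\zeta_0=1$,
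\[
 |h_l|\le(1-|\zeta|)^{-1}\prod_{\beta\ne0}(1-|\zeta_\beta|)^{-1}\le C.
\]
Also $\prod_\beta|\zeta-\zeta_\beta|\le2^N\prod_{\beta\in\Gamma_0}|\zeta_\beta|$. By Eq.~\eqref{eq:count}, for small $\delta$,
\begin{equation}
 \Bigl|\zeta^k-\sum_{\beta\in\Gamma}p_\beta(\zeta)\zeta_\beta^k\Bigr|\le\delta^{1+\epsilon},\qquad k\ge0.
 \label{eq:newton}
\end{equation}

\emph{3. A local correction.}
For a fixed integer $k_0$, chosen below, define a linear operator on $\mathcal I$ by
\[
 \Pi z^\alpha=\sum_{\beta\in\Gamma}p_\beta(\zeta_\alpha)(\zeta_\alpha/\zeta_\beta)^{k_0}z^\beta.
\]
Since $|\zeta_\alpha/\zeta_\beta|\le e^{-\epsilon t}$, the bound on $p_\beta$ and Eq.~\eqref{eq:newton}, used with exponent $k-k_0$, give
\begin{equation}
 \norm{\Pi b}_1\le2Ne^{-k_0\epsilon t}\norm{b}_1,\qquad
 |(b-\Pi b)(\lambda_1^k,\dots,\lambda_d^k)|\le\delta^{1+\epsilon}\norm{b}_1\quad(k\ge k_0).
 \label{eq:Pi}
\end{equation}

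\emph{4. A global correction.}
For $\beta\in\Gamma$, let $P_\beta$ be the Taylor polynomial of $(\Psi^{-1})^\beta$ at $x^*$ of degree $\lceil t_*/\min_ja_j\rceil$. Then $P_\beta\circ\Psi-z^\beta\in\mathcal I$. The function $(\Psi^{-1})^\beta$ is bounded by $1$ on a fixed neighborhood of $x^*$, so Cauchy's estimate gives
\[
 \sup_\Omega|P_\beta|\le e^{C_1t},\qquad\norm{P_\beta\circ\Psi-z^\beta}_1\le e^{C_1t},
\]
with $C_1$ independent of $k_0$. Choose $k_0$ so that
\[
 k_0\epsilon>C_1+1+(1+(4d+2)\epsilon)|g(x)|.
\]
Let $\mathcal P$ be the linear map $z^\beta\mapsto P_\beta$, and put $\mathcal Eb=(\mathcal P\Pi b)\circ\Psi-\Pi b$. The operator $\mathcal E$ maps $\mathcal I$ into itself, with norm at most $2Ne^{(C_1-k_0\epsilon)t}\le1/2$. Hence $b+\mathcal Eb=u_0\circ\Psi$ has a solution $b\in\mathcal I$ with $\norm{b}_1\le C$.

Set $u_1=u_0-\mathcal P\Pi b$. Then $u_1\circ\Psi=b-\Pi b$, and $\sup_\Omega|u_1-u_0|=o(e^{t_*g(x)})$. Equations~\eqref{eq:u0} and~\eqref{eq:Pi} give
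\[
 \norm{u_1}_\HH\le2,\qquad|u_1(x)|\ge ce^{t_*g(x)},\qquad|u_1(x_n)|\le C\delta^{1+\epsilon}\quad(n\ge n_0+k_0).
\]

\emph{5. The remaining samples.}
Enlarge $k_0$ if necessary so that the prescribed samples have $n<n_0+k_0$. Multiply $u_1$ by the fixed polynomial
\[
 Q(y)=\bigl[(y-x^*)\cdot(x-x^*)\bigr]^2\prod_{n<n_0+k_0}(y-x_n)\cdot(x-x_n).
\]
It satisfies $Q(x)\ne0$ and $\sum_n|Q(x_n)|<\infty$, and it has all the required zeros. Write $Qu_1=u'+iu''$ with $u'$ and $u''$ real, using the reflection $u(y)\mapsto\overline{u(\bar y)}$. Keep the part that is larger at $x$, and divide it by a constant to make its norm at most $1$. The resulting function satisfies $\sum_n|u(x_n)|\le C\delta^{1+\epsilon}\le\delta$ and $|u(x)|\ge ce^{t_*g(x)}$. Letting $\epsilon$ decrease sufficiently slowly with $\delta$ proves (b).\qedmark

\subsection*{C. Random $\tanh$ features}
Let $\phi_j(x)=\tanh(B_j\cdot x+b_j)$. Draw the pairs $(B_j,b_j)$ independently from a density supported where $\sup_\Omega|\mathrm{Im}\,B\cdot x|\le\pi/4$. Almost surely they are dense in its support, which has positive measure.

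Suppose that $v\in\HH$ is orthogonal to all $\phi_j$. The function $(B,b)\mapsto\langle\tanh(B\cdot x+b),v\rangle$ is real-analytic on the connected set $\sup_\Omega|\mathrm{Im}\,B\cdot x|<\pi/2$. It vanishes on the support, and hence identically. Differentiating at $B=0$ gives $\tanh^{(|\alpha|)}(b)\langle x^\alpha,v\rangle=0$ for all $\alpha$ and $b$. Polynomials are dense in $\HH$, by dilation and polynomial approximation on convex compact sets. So $v=0$, and $P\to I$ strongly as $d_r\to\infty$.

If $k_y$ is the reproducing kernel of $\HH$, then $\eta=\max_{y\in K_0}\norm{(I-P)k_y}_\HH$. These norms are continuous in $y$ and decrease to zero. Dini's theorem gives $\eta\to0$.\qedmark

\subsection*{D. Proof of Corollary~\ref{cor:many}}
Choose one admissible transient for each parameter in the given set. Assign to it an integer $Q$ that bounds $n_0$, $a_j^{\pm1}$, $1/c_0$ and $p$. Require also that $\Psi(\{|z_j|\le2\})$ has distance at least $1/Q$ from $\partial\Omega$, and that $\Psi(\{\psi<-1\})$ contains the ball of radius $1/Q$ about $x^*$. Some value of $Q$ is shared by a set $J_Q$ of outer measure $l>0$.

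With $\epsilon=1/4$, the constants in Eq.~\eqref{eq:local} and the threshold on $\delta$ depend only on $Q$ and $\Omega$. Thus $|u|\le e^{-t/3}$ on that ball. Apply Hadamard's three-circles theorem along a chain of boundedly many balls joining $x^*$ to any point of $S$. It gives $\norm{u}_S\le\exp(-cL^{1/(d+1)})$, uniformly over $J_Q$. The constants in the proof of Proposition~\ref{prop:train} are uniform over $J$. Every readout trained in $J_Q$ therefore has error at most $\exp(-c_1L^{1/(d+1)})$ for some $c_1>0$.

A maximal $l/(2m)$-separated subset of $J_Q$ has at least $m$ points, since the intervals of length $l/m$ centered at its points cover $J_Q$. Take $m$ of them in increasing order. For $\mu\in J$,
\[
 \sum_i|\ell_i(\mu)|\le\sum_i\frac{(2m|J|/l)^{m-1}}{(i-1)!\,(m-i)!}=\frac{(4m|J|/l)^{m-1}}{(m-1)!}\le e^{C'm}.
\]
The decomposition used for Theorem~\ref{thm:main}(a) bounds the total error by
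\[
 \exp\bigl(C'm-c_1L^{1/(d+1)}\bigr)+C(|J|/R)^m.
\]
Choose $m=\lfloor c_1L^{1/(d+1)}/(2C')\rfloor$.\qedmark

\subsection*{E. Relation to earlier work}
The combination of pretrained readouts and its Lagrange error decomposition are due to Chen and Inubushi~\cite{CI}. A related interpolation structure appears in the study of extreme learning machines with control inputs by Tadokoro \emph{et al.}~\cite{Tadokoro}. Abbajee \emph{et al.}~\cite{Abbajee} bound multistep and periodic-point errors in terms of one-step errors along the autonomous orbit, which they measure rather than derive from the training data. Proposition~\ref{prop:train} supplies such a one-step bound for the reservoirs~\eqref{eq:F}. Trede \emph{et al.}~\cite{Trede} study the limits on extrapolation caused by an affine parameterization of the model. Boull\'e \emph{et al.}~\cite{Boulle} prove a zero-one law for exact identification from one experiment with a finite dictionary. Our target class is infinite-dimensional and our data are noisy.

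Optimal stability of analytic continuation in one variable is treated in Refs.~\cite{DT,Trefethen}, and a general formulation for finitely many noisy values in Ref.~\cite{Hovsepyan}. The qualitative idea that multiplicatively independent multipliers produce Zariski dense orbits appears in arithmetic dynamics~\cite{ABR}. Equation~\eqref{eq:prony} is a Prony-type filter. Step 1 of Appendix~B follows Demailly's approximation argument~\cite{Demailly} and its directional form due to Rashkovskii~\cite{Rash2}. To our knowledge, the stability law in Proposition~\ref{prop:id}, its matching lower bound, and the resulting guarantees from transient data are new.

\end{document}
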